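# Transition from an Arc to a Giant Vortex in Rapidly Rotating Quantum Droplets

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the ground state of a two-dimensional quantum droplet in a harmonic-plus-quartic trap at large rotation speed $\Omega$, minimizing the Lee-Huang-Yang-amended energy over all order parameters. For quartic strength $\lambda$, we prove that a discontinuous transition occurs at the particle number $N_c=A_1\sqrt{\Omega/\lambda}-A_2\lambda^{-1/4}+o(1)$, with explicit constants $A_1\approx11.08$ and $A_2\approx5.05$. Below $N_c$ the droplet is a single thin arc of saturated density, whose length and edge energy we compute. Above $N_c$ every ground state is exactly an eigenstate of angular momentum. This phase extends to particle numbers of order $\Omega^{3/2}/\ln\Omega$, and that order is optimal. The giant vortex remains metastable down to $N\simeq e^{-1/2}N_c$.

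## 1. Introduction

In a Bose mixture whose mean-field interactions nearly cancel, the Lee-Huang-Yang (LHY) energy binds the atoms into a dilute liquid [1]. Such quantum droplets (QDs) have been observed in potassium mixtures [2]. In two dimensions their nonlinearity is logarithmic, attractive at low density and repulsive at high density [3].

Rotation acts on neutral atoms as a magnetic field and organizes their motion into Landau levels. If the trap has a quartic part, the rotation speed may exceed the harmonic frequency. The atoms then collect in an annular trough, and all the circulation can merge into a central giant vortex [4].

Cheng, Wang and Kuan [5] studied QDs in this setting with a circular trial function and an imposed upper limit on its winding number. Their $N$-$\Omega$ diagram contains bead, vortex, off-center vortex and center-of-mass states. Nikolaou, Kavoulakis and Ögren [6] minimized the energy numerically. They found that displaced droplets are distorted, and that multiply quantized vortices give way to localized states at faster rotation. They later allowed the two components to differ [7]. Localized and uniform QDs have also been studied in ring potentials, where the modulational instability of a thin ring is known from one-dimensional models [8, 9]. Existence and stability theorems are available for harmonic traps [10].

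Rigorous work on rapid rotation in anharmonic traps has dealt with the cubic nonlinearity. For repulsion, the bulk of the annulus becomes free of vortices [11–13]. For attraction, Correggi, Guo and Luo [14] recently derived an effective energy on the circle. They found a sharp threshold between an asymptotically uniform ring and a symmetry-broken state, which becomes a bright soliton at stronger coupling. A cubic gas has no saturation density, so these results do not describe a liquid.

The aim of this work is to replace the variational and numerical diagrams of Refs. [5, 6], at rapid rotation, by a proved one. We identify the two competing phases and locate their boundary with an error in $N$ that tends to zero. Near the boundary their energies differ by a fraction of order $\Omega^{-2}$, which is also the size of the error of a Gaussian radial profile. We therefore measure all energies from an exact giant vortex. A comparison with a lowest-Landau-level (LLL) orbital then controls the dilute tails, and gives exact rather than asymptotic rotational symmetry.

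Section 2 introduces the model. Section 2.1 describes the giant vortex, Section 2.2 bounds the energy by that of a one-dimensional liquid, and Section 2.3 establishes the phase diagram. Section 3 finds the stability limits of the giant vortex, and Section 4 concludes.

## 2. Model and Ground States of Rotating Quantum Droplets

In the units of Ref. [5], and after adding the constant $\lambda R^4N/16$, the energy in the rotating frame is

$$
\mathcal E[\Psi]=\int\Big[\big|(-i\nabla-\tfrac{\Omega}{2}\hat z\times\vec r\,)\Psi\big|^2+W|\Psi|^2+f(|\Psi|^2)\Big]d^2r,\qquad \int|\Psi|^2d^2r=N, \tag{1}
$$

where

$$
f(t)=\tfrac12t^2\ln\frac{t}{\sqrt e},\qquad W=\frac{\lambda}{16}(r^2-R^2)^2,\qquad R^2=\frac{2(\Omega^2-\omega_0^2)}{\lambda}.
$$

We fix $\lambda>0$ and $\omega_0\ge0$ and let $\Omega\to\infty$. A *ground state* is a minimizer of (1). A *giant vortex* is a state of the form $u(r)e^{im\theta}$.

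Since $W$ is confining and $f(t)\ge-Ct$, minimizers exist, both without restriction and at fixed $m$. We also have $f'(t)=t\ln t\ge-1/e$ and $f-Ct\le tf'\le3f+Ct$. The chemical potential of any stationary state therefore obeys

$$
\mathcal E/N-C\le\mu\le3\mathcal E/N+C. \tag{2}
$$

The trough is described by

$$
L=2\pi R,\qquad \nu=\sqrt{(3\Omega^2-\omega_0^2)/2},\qquad \varepsilon=\nu^{-1/2},\qquad \beta=\Omega/\nu\to\sqrt{2/3}.
$$

Both $L$ and $\nu$ are of order $\Omega$. We use the coordinates $r=R+\varepsilon x$ and $s=R\theta$, so that $d^2r=\varepsilon\,d\xi\,ds$ with $d\xi=(r/R)\,dx$.

The results involve the constants

$$
n_*=e^{-1/4},\quad g_*=\frac{n_*}{\sqrt2},\quad I_0=\int_0^1\!\sqrt{1-t+t\ln t}\,dt\approx0.420,\quad \sigma=I_0\sqrt{\frac{g_*}{6}},\quad d_c=\sqrt{\frac{8\sigma}{g_*}},
$$

and the particle numbers

$$
N_*=\sqrt\pi\,\varepsilon Ln_*,\qquad N_c=N_*\big(1-d_c/\sqrt L\big). \tag{3}
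$$

Note that $N_*/\sqrt L$ tends to a positive constant. Expanding (3) gives

$$
N_c=2\pi^{3/2}\Big(\frac{8}{3e}\Big)^{1/4}\sqrt{\frac{\Omega}{\lambda}}\;-\;2^{19/8}\pi e^{-3/16}\sqrt{\frac{I_0}{3}}\;\lambda^{-1/4}+o(1). \tag{4}
$$

All proofs are given along an arbitrary sequence with $\Omega\to\infty$, passing to subsequences when needed. This makes the conclusions uniform in $N$. The positive constants $c,C$ do not depend on $\Omega$, but may depend on a small parameter $\tau$ introduced below. The constant in $O(\tau)$ does not depend on $\tau$.

### 2.1. Density Profile of the Giant Vortex

Let $E_m(M)$ be the lowest energy of a giant vortex with winding number $m$ and $M$ particles, and let $E_{\rm gv}(M)=\min_mE_m(M)$. Define

$$
n=\frac{M}{\sqrt\pi\,\varepsilon L},\qquad \Lambda=n\ln(2+n).
$$

These are the peak density and the scale of the interaction energy. Until Section 3.2 we assume $n\ge c$ and $\Lambda=o(\Omega)$.

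A *reference state* is a pair $(m,u)$ such that $u>0$ attains $E_m(M)$ and $E_m(M)\le E_{\rm gv}(M)+CM/R^2$. Its profile solves

$$
u''+u'/r=\big[B^2+W+f'(u^2)-\mu\big]u,\qquad B=\frac mr-\frac{\Omega r}{2}. \tag{5}
$$

We associate with it the LLL orbital $b=r^me^{-\Omega r^2/4}$, which peaks at $r_m=\sqrt{2m/\Omega}$, and the numbers

$$
g=\frac{\int u^4d\xi}{\int u^2d\xi},\qquad \delta=-\frac12-\frac{\int u^4\ln u^2\,d\xi}{\int u^4d\xi},\qquad \kappa=\frac LM\int_0^\infty2Bu^2\,dr .
$$

**Lemma 1.** *Every reference state has the following properties.*

*(i) $r_m=R+o(\varepsilon)$, and $u/\sqrt n\to e^{-x^2/2}$ locally uniformly. There is a constant $K_0$ such that $W+f'(u^2)-\mu\ge\nu$ for $|x|\ge K_0$. The ratio $u/b$ increases for $x\le-K_0$ and decreases for $x\ge K_0$.*

*(ii) $g=(1+o(1))\,n/\sqrt2$, $\ \delta=\ln(N_*/M)+o(1)$, and $|\kappa|\le C/L$.*

*(iii) If $n$ is bounded, then $\delta=\ln(N_*/M)+O(1/\Omega)$ and $E_m/M=\nu-\frac g2(1+\delta)+o(1)$.*

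*Proof.* (i) For $m\ge0$ and $a=(r_m-R)/\varepsilon$ we have exactly

$$
\frac{B^2+W}{\nu}=\beta^2(x-a)^2\Big(\frac{r+r_m}{2r}\Big)^2+(1-\beta^2)\,x^2\Big(\frac{r+R}{2R}\Big)^2\ge c\,(x^2+a^2). \tag{6}
$$

For $m<0$ the potential is larger than for $m=0$.

As a trial state take $\sqrt n\,e^{-x^2/2}$, cut off smoothly at $|x|\sim\Omega^{1/4}$ and normalized, with winding number nearest to $\Omega R^2/2$. The quadratic part of its energy is $M(\nu+o(1))$, and its interaction energy is $O(M\Lambda)$. Since $f(t)\ge-Ct$, the quadratic energy of the reference state is at most $M\nu(1+o(1))$.

By (6), $m>0$, $a$ is bounded, and $u/\sqrt n$ is bounded in $H^1_{\rm loc}$ and loses no norm at infinity. Any limit has energy at most 1 per unit norm in the potential $(x-\frac23a)^2+\frac29a^2$. Hence $a\to0$ and the limit is the oscillator ground state.

Equation (2) gives $\mu\le4\nu$, and $W\ge c\nu x^2$, so $K_0$ exists. From $b'=Bb$ we get $b''+b'/r=(B^2-\Omega)b$, and thus

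$$
\big[r(u'b-ub')\big]'=r\big[W+f'(u^2)-\mu+\Omega\big]ub .
$$

The right side is positive for $|x|\ge K_0$, and the bracket on the left vanishes at $r=0$ and at infinity. This proves the monotonicity of $u/b$.

(ii) The monotonicity implies $u\le C\sqrt n\,b(r)/b(r_m)$ everywhere. Since $(\ln b)''\le-\Omega/2$, we obtain

$$
u\le C\sqrt n\,e^{-cx^2}. \tag{7}
$$

The same bound holds for $(R/r)^ku$ with $k$ fixed, because that factor only shifts $m$ in $b$. Dominated convergence gives the limits of $g$ and $\delta$. It also gives, for integer $j$,

$$
\mathcal E[ue^{i(m+j)\theta}]-E_m=M\Big[\frac{j\kappa}{R}+(1+o(1))\frac{j^2}{R^2}\Big]. \tag{8}
$$

The left side is at least $-CM/R^2$. Taking $j=\pm1$ bounds $\kappa$.

(iii) For $|x|\le C\Omega^{1/4}$, the potential (6) equals

$$
(x-\beta^2a)^2+\beta^2(1-\beta^2)a^2+O\big(\Omega^{-3/2}(1+|x|^3)\big).
$$

Let $v$ be $\sqrt{r/R}\,u$, cut off as above. By (5) and (7), the cut-off errors are exponentially small, and for some constant $\tilde\mu$,

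$$
\big[-\partial_x^2+(x-\beta^2a)^2-\tilde\mu\big]v=O(1/\Omega)\quad\text{in }L^2 .
$$

Projecting on the oscillator ground state gives $\tilde\mu=1+O(1/\Omega)$. The spectral gap then gives $v=\sqrt n\,e^{-(x-\beta^2a)^2/2}+O(1/\Omega)$ in $L^2$. Since $u$ is bounded, the estimate of $\delta$ follows.

The same expansion shows that the quadratic energy per particle is at least $\nu-o(1)$. The interaction energy per particle is exactly $-\frac g2(1+\delta)$. The trial state supplies the matching upper bound. ∎

### 2.2. Comparison with a One-Dimensional Liquid

Fix a reference state, and write an arbitrary state with $N$ particles as $\Psi=ue^{im\theta}w$. This is the substitution of Lassoued and Mironescu [15]. Equation (5) gives the identity

$$
\Delta:=\frac LM\big\{\mathcal E[\Psi]-E_m(M)-\mu(N-M)\big\}=Q[w]+\int_0^LS\,ds, \tag{9}
$$

where

$$
\begin{aligned}
Q[w]&=\frac LM\int\Big[\big|(-i\nabla-\tfrac\Omega2\hat z\times\vec r\,)\Psi\big|^2+\big(W+f'(u^2)-\mu\big)|\Psi|^2\Big]d^2r\\
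&=\frac LM\int u^2\Big[|\nabla w|^2+\frac{2B}{r}\,\mathrm{Im}(\bar w\,\partial_\theta w)\Big]d^2r,
\end{aligned} \tag{10}
$$

$$
S(s)=\frac{1}{\sqrt\pi\,n}\int\big[f(|\Psi|^2)-f(u^2)-f'(u^2)(|\Psi|^2-u^2)\big]d\xi .
$$

Integrations by parts are performed for $\Psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$. The resulting bounds extend by density to all states of finite energy.

If $|w|^2=\rho$ does not depend on $x$, direct substitution gives

$$
S=\frac g2\big[P(\rho)-\delta(\rho-1)^2\big],\qquad P(\rho)=\rho\,(1-\rho+\rho\ln\rho). \tag{11}
$$

The function $P\ge0$ is a double well, with $P\simeq\rho$ near 0 and $P\simeq\frac12(\rho-1)^2$ near 1. Thus $\delta$ measures how far the ring is below saturation.

To treat general $w$, fix a small $\tau>0$ and choose $K\ge K_0$ with $\operatorname{erf}K>1-\tau/2$. We call $|x|\le K$ the *window*. Let $p=ue^{-x^2/2}/Z$ in the window and $p=0$ outside, with $Z$ chosen so that $\int p\,dx=1$. Define

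$$
\phi(s)=\int p\,w\,dx=\frac{e^{-im\theta}}{Z}\int_{-K}^Ke^{-x^2/2}\,\Psi\,dx, \tag{12}
$$

$$
\rho=|\phi|^2,\qquad \eta=u(w-\phi),\qquad \zeta(s)=\frac{1}{\sqrt\pi\,n}\int|\eta|^2d\xi,\qquad \Pi=\int_0^L\mathrm{Im}(\bar\phi\phi')\,ds .
$$

The next lemma uses the potential-function method of Refs. [13, 16, 17]. The LLL comparison in Lemma 1 makes it work on the whole plane.

**Lemma 2.** *There is a quadratic form $T=T[w]\ge0$ such that, uniformly in $\Psi$,*

$$
Q=(1+o(1))\,T+\kappa\Pi,\qquad T\ge\frac{\operatorname{erf}K-o(1)}{3}\int|\phi'|^2ds,\qquad \int\zeta\,ds\le\frac{CT}{\nu}.
$$

*Proof.* Set

$$
F(r)=\int_0^r2Bu^2\,dr'-\frac{\kappa M}{L}\int_{-\infty}^xp\,dx' .
$$

Integrating by parts in $r$ and then in $\theta$ turns (10) into

$$
Q=T+\kappa\iint p\,\mathrm{Im}(\bar w\,\partial_sw)\,dx\,ds,\qquad
T=\frac LM\int\Big[u^2|\nabla w|^2-\frac{2F}{r}\,\mathrm{Im}(\partial_r\bar w\,\partial_\theta w)\Big]d^2r. \tag{13}
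$$

We have $2Bu^2=(b^2)'(u/b)^2$, and $b$ peaks inside the window. The monotonicity of $u/b$ therefore gives

$$
\begin{aligned}
0\le F&=\int_0^r(b^2)'\,(u/b)^2\,dr'\le u^2 &&(x\le-K),\\
0\le F&=-\int_r^\infty(b^2)'\,(u/b)^2\,dr'\le u^2 &&(x\ge K).
\end{aligned} \tag{14}
$$

So the integrand of $T$ is nonnegative outside the window.

Inside the window, $\varepsilon B\to-\sqrt{2/3}\,x$. Lemma 1 and (7) then give $F/u^2\to\sqrt{2/3}$ uniformly. Completing the square in either derivative yields

$$
T\ge\frac{\operatorname{erf}K-o(1)}{3}\iint p\,|\partial_sw|^2dx\,ds,\qquad T\ge c\,\nu\iint p\,|\partial_xw|^2dx\,ds .
$$

Jensen's inequality applied to the first bound proves the second claim. Poincaré's inequality applied to the other gives

$$
\iint p\,|w-\phi|^2dx\,ds\le CT/\nu. \tag{15}
$$

Since $v=w-\phi$ has zero $p$-average, the double integral in (13) equals $\Pi+\iint p\,\mathrm{Im}(\bar v\,\partial_sv)=\Pi+O(T/\sqrt\nu)$. This proves the first claim.

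Finally, $T[\phi]=(1+o(1))\int|\phi'|^2\le CT[w]$. As $T$ is a nonnegative quadratic form, $Q[v]=(1+o(1))T[v]\le CT[w]$. In the first line of (10), the potential is at least $\nu$ outside the window and at least $-C\nu$ inside. Applying this to $Q[v]$ and using (15) proves the third claim. ∎

Let $\tilde P=P$ on $[0,2]$ and $\tilde P=c_1(\rho-1)^2$ for $\rho>2$, where $c_1>0$ is small. Put

$$
\delta_0=\max(\delta,-\Omega^{-1/2}),\qquad \mathcal F=\int_0^L\Big[\frac13|\phi'|^2+\frac g2\tilde P(\rho)\Big]ds .
$$

**Lemma 3.** *For large $\Omega$, every $\Psi$ satisfies*

$$
\Delta\ge cT+\kappa\Pi+(1-\tau)\mathcal F-\frac g2\,\delta_0\int(\rho-1)^2ds. \tag{16}
$$

*Proof.* By Lemma 2, it suffices to show at each $s$ that

$$
S+o(\nu)\,\zeta\ge\frac g2\big[(1-\tau)\tilde P(\rho)-\delta_0(\rho-1)^2\big]. \tag{17}
$$

*Large $\rho$.* The function $f_+=\max(f,0)$ is convex and nondecreasing. The integrand of $S$ is at least $f_+(|\Psi|^2)-C\Lambda(|\Psi|^2+u^2)$. Jensen's inequality in the window gives

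$$
S\ge\frac cn f_+(cn\rho)-C\Lambda(1+\rho+\zeta)\ge c\Lambda\rho^2-C\Lambda\zeta
$$

for $\rho\ge\rho_1$, where $\rho_1>2$ is a large constant. Since $g\le C\Lambda$, this implies (17) when $c_1$ is small.

*Bounded $\rho$.* Let $\rho\le\rho_1$. The Hessian of $z\mapsto f(|z|^2)$ has eigenvalues $2t\ln t$ and $6t\ln t+4t$, where $t=|z|^2$, so it is bounded below. Moreover,

$$
|f'(u^2\rho)-f'(u^2)|=u^2\big|(\rho-1)\ln u^2+\rho\ln\rho\big|\le C\Lambda|\rho-1| .
$$

Expanding $S$ about $\eta=0$ and using (11), we find

$$
S\ge\frac g2\big[P(\rho)-\delta(\rho-1)^2\big]-C\Lambda\sqrt\rho\,|\rho-1|\sqrt\zeta-C\Lambda\zeta .
$$

The last two terms are bounded in modulus by

$$
C\sqrt{\Lambda\nu}\,\zeta+C\Lambda\sqrt{\Lambda/\nu}\,\rho(\rho-1)^2=o(\nu)\,\zeta+o(\Lambda)\,\rho(\rho-1)^2 .
$$

On $[0,\rho_1]$ we have $\rho(\rho-1)^2\le C\min\{P,(\rho-1)^2\}$. Lemma 1(ii) gives $\Lambda\le Cg(1+\delta_0-\delta)$. The second error is therefore at most $\frac g2[\tau P+(\delta_0-\delta)(\rho-1)^2]$. As $\tilde P\le P$, (17) follows. ∎

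Two further estimates will be needed. Let $\ell=LN/M$. The triangle inequality gives $|(\int\rho)^{1/2}-\ell^{1/2}|\le(\int\zeta)^{1/2}$. Hence, for $N\le M$,

$$
\Big|\int\rho\,ds-\ell\Big|\le C(1+T),\qquad |\kappa\Pi|\le C\big(\sqrt{T/L}+T/L\big). \tag{18}
$$

Next, by the arithmetic-geometric mean inequality, as in Ref. [18], a passage of $\rho$ between values $t_1<t_2\le2$ contributes to $\mathcal F$ at least

$$
\sqrt{g/6}\int_{t_1}^{t_2}\sqrt{1-t+t\ln t}\,dt. \tag{19}
$$

For $g=g_*$, a passage from 0 to 1 thus costs at least $\sigma$. This value is approached by smooth profiles of finite length, obtained by truncating the solution of $\frac13h'^2=\frac{g_*}2P(h^2)$.

### 2.3. Phase Diagram

Let $u_*$ be the profile of a lowest giant vortex with $N_*$ particles, and let $e_*=E_{\rm gv}(N_*)/N_*$. By Lemma 1, $u_*^2\to n_*e^{-x^2}$ and $e_*=\nu-g_*/2+o(1)$.

**Theorem 1.** *Fix $\gamma>0$. There is $c_0>0$ such that the following holds for all sufficiently large $\Omega$.*

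*(a) Arc phase. Let $1\le N\le N_c-\gamma$ and $\ell=LN/N_*$. For every ground state $\Psi$ there is a single interval $A$ of the circle $r=R$ such that*

$$
\int\big(|\Psi|-u_*(r)\mathbf 1_A(s)\big)^2d^2r\le C\,\Omega^{-1/2},\qquad |A|=\ell+o(\sqrt\ell). \tag{20}
$$

*In particular, rotational symmetry is broken. The ground-state energy is*

$$
\mathcal E[\Psi]=e_*N+(2\sigma+o(1))\,N_*/L. \tag{21}
$$

*(b) Giant-vortex phase. Let $N_c+\gamma\le N\le c_0\,\Omega^{3/2}/\ln\Omega$. Up to a constant phase, every ground state is exactly $u(r)e^{im\theta}$, with $u>0$ for $r>0$ and $m=(1+o(1))\,\Omega^3/\lambda$.*

The threshold expresses a balance familiar from droplet formation in a finite box [19]. In the units of (9), a ring with undersaturation $\delta$ pays $g_*\delta^2L/4$, while an arc pays $2\sigma$ for its two ends. These are equal at $\delta=d_c/\sqrt L$.

*Proof of (a).* Take $M=N_*$ and $u=u_*$. Then $g\to g_*$ and $\delta_0=\delta=O(1/\Omega)$. The hypothesis gives $\ell\to\infty$ and $L-\ell\ge d\sqrt L$ for a constant $d>d_c$.

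Setting $\Psi=0$ in (9) shows that $\mu=e_*-g\delta/2$. Therefore

$$
X:=\frac{L}{N_*}\big(\mathcal E[\Psi]-e_*N\big)=\Delta+\frac g2\,\delta\,(L-\ell). \tag{22}
$$

*Upper bound.* Let $h(s)$ be real, equal to 1 on an interval, and zero beyond two fixed smooth edges. Take

$$
w=h-i\beta\varepsilon x\,h',
$$

and adjust the interval so that the particle number is $N$. Its length is then $\ell+O(1)$.

In the second line of (10), the azimuthal derivative, the radial derivative and the current term contribute $1$, $\beta^2$ and $-2\beta^2$ times $\int h'^2$, up to $o(1)$. Thus $Q=\frac13\int h'^2+o(1)$.

On the plateau $S=0$, and on the edges $S\to\frac{g_*}2P(h^2)$. On the empty part $S=-g\delta/2$, which cancels the last term of (22) up to $o(1)$. Optimizing the edges shows that a ground state has $X\le2\sigma+o(1)$.

*Lower bound.* Insert (16) into (22), and use

$$
L-\ell-\int(\rho-1)^2=\Big(\int\rho-\ell\Big)-\int\rho(\rho-1),\qquad \int\rho|\rho-1|\le C\big(\sqrt{L\mathcal F}+\mathcal F\big).
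$$

With (18) and $\delta=O(1/\Omega)$, this gives

$$
2\sigma+o(1)\ge X\ge cT+(1-2\tau)\mathcal F-o(1). \tag{23}
$$

So $T$ and $\mathcal F$ are bounded, and $\int\rho=\ell+O(1)$.

The density $\rho$ exceeds $1-\tau$ somewhere. Otherwise $\tilde P\ge c\rho$ everywhere, and $\mathcal F\ge c\ell\to\infty$.

It also falls below $\tau$ somewhere. To see this, put $\alpha=d/\sqrt L$. For large $\Omega$ and all $\rho\ge\tau$,

$$
\tilde P(\rho)\ge\alpha(1-\rho)-\big(\tfrac12+O(\tau)\big)\alpha^2 .
$$

If $\rho\ge\tau$ everywhere, integration gives $\mathcal F\ge\frac14g_*d^2(1-O(\tau))-o(1)$. Since $\frac14g_*d^2>2\sigma$, this contradicts (23) for small $\tau$.

Hence $\rho$ passes at least twice between $\tau$ and $1-\tau$. By (19), $\mathcal F\ge2\sigma-O(\tau)$. As $\tau$ is arbitrary, $X\to2\sigma$, which is (21).

*Shape.* Cut the circle at a point where $\rho<\tau$. Let $A$ be the smallest interval containing all points where $\rho\ge1-\tau$.

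Two passages lie outside $A$, so by (23) the contribution of $A$ to $\mathcal F$ is $O(\tau)$. By (19), $\frac12\le\rho\le\frac32$ on $A$, and hence $\int_A(\rho-1)^2=O(\tau)$. Outside $A$ we have $\tilde P\ge c\rho$, so $\int_{A^c}\rho\le C$.

Together with $\int\zeta\le C/\nu$ and $N_*/L=O(\Omega^{-1/2})$, these bounds prove the first part of (20). They also give $\big||A|-\ell\big|\le C+O(\sqrt{\tau\ell})$. Intervals obtained from two values of $\tau$ differ by a bounded length, because both satisfy the first part of (20). The error is therefore $o(\sqrt\ell)$.

Both $|A|$ and $L-|A|$ tend to infinity, so no radial function $|\Psi|$ can satisfy (20). ∎

*Proof of (b).* If no $c_0$ existed, the claim would fail along a sequence with $N\ln\Omega=o(\Omega^{3/2})$. We may thus take $M=N$ and assume $\Lambda=o(\Omega)$. Choose a lowest giant vortex as the reference state. A ground state then has $\Delta\le0$.

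*The ring does not open.* Put $\alpha=\max(\delta,0)$. By Lemma 1, $g\ge g_*-o(1)$ and $\alpha\le d/\sqrt L$ for a constant $d<d_c$. Moreover, $g\to g_*$ along any subsequence with $\alpha>0$. For large $\Omega$ and all $\rho\ge0$,

$$
(1-\tau)\tilde P-\alpha\rho(\rho-1)\ge(1-2\tau)\,\tilde P\,\mathbf 1_{\{|\rho-1|\ge\tau\}}-\big(\tfrac12+O(\tau)\big)\alpha^2 .
$$

For $|\rho-1|\ge\tau$ this follows from $\rho|\rho-1|\le C\tilde P$. For $|\rho-1|<\tau$ it follows by completing the square.

Write $(\rho-1)^2=\rho(\rho-1)-(\rho-1)$ in (16), and use (18) with $\ell=L$. We obtain

$$
0\ge cT+(1-2\tau)\mathcal F_\tau-\tfrac14g_*d^2(1+O(\tau))-o(1),
$$

where $\mathcal F_\tau$ is the part of $\mathcal F$ coming from $\{|\rho-1|\ge\tau\}$. So $T$ is bounded and the mean of $\rho$ tends to 1.

If $\rho\le\tau$ anywhere, (19) would give $\mathcal F_\tau\ge2\sigma-O(\tau)$. This is impossible for small $\tau$, since $\frac14g_*d^2<2\sigma$. Hence $\rho>\tau$ everywhere.

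*The winding number.* For $\rho\ge\tau/2$ we have $\tilde P\ge c(\rho-1)^2$. Since $\delta_0\le o(1)$, inequality (16) becomes

$$
\Delta\ge cT+c\int(\rho-1)^2ds+\kappa\Pi. \tag{24}
$$

With (18), this gives $T\le C/L$. The winding number $D$ of $\phi$ then satisfies

$$
2\pi|D|\le\int|\phi'/\phi|\,ds\le C\sqrt{LT}\le C .
$$

By (8), a minimizer with winding number $m+D$ is again a reference state, and we switch to it. By (12), the new $\phi$ is the old one multiplied by $e^{-iD\theta}$ and by a constant tending to 1. It has winding number zero and satisfies $\rho>\tau/2$. Both $\Delta\le0$ and (24) hold for the new reference.

*Rigidity.* Now $\phi=\sqrt\rho\,e^{i\vartheta}$ with $\vartheta$ periodic. Therefore

$$
|\Pi|=\Big|\int(\rho-1)\vartheta'\,ds\Big|\le C\Big(T+\int(\rho-1)^2ds\Big).
$$

Since $\kappa\to0$, (24) yields

$$
\Delta\ge c\Big(T+\int(\rho-1)^2ds\Big). \tag{25}
$$

But $\Delta\le0$, so $T=0$ and $\rho=1$. By Lemma 2, $\eta=0$ and $\phi$ is constant. Thus $\Psi$ is the reference state up to a phase. The value of $m$ follows from $|r_m-R|\le\varepsilon$. ∎

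The last two steps need only $\rho>\tau$ and $\delta_0\le o(1)$, so they also apply when $|N-N_c|<\gamma$. In that range a ground state either is an exact giant vortex or has a point where $\rho\le\tau$. The transition is therefore discontinuous. By (20), the gap in the arc phase is never shorter than $(d_c-o(1))\sqrt L$.

At fixed $N$, sufficiently fast rotation always produces an arc. Its length is of order $N\sqrt\Omega$ and its width is of order $\Omega^{-1/2}$. The circular off-center vortex and center-of-mass states of Ref. [5] thus do not describe the limit of rapid rotation.

For the repulsive cubic functional at strong coupling, Ref. [12] states that ground states in the giant-vortex phase are not eigenstates of angular momentum. Part (b) reaches the opposite conclusion for the LHY functional, including at high density, where the two nonlinearities are similar. We use no result of that paper and have not traced the difference. Here, symmetry breaking in the dilute tails is excluded by (14).

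## 3. Stability of the Giant Vortex

### 3.1. Metastability below the Transition

A ring that is no longer the ground state may still be protected by an energy barrier. The next result locates the point where the barrier disappears. It is the counterpart, for the full two-dimensional functional, of the modulational criterion for thin rings [9].

**Theorem 2.** *Fix $y>0$ and let $N=yN_*$. For large $\Omega$, a lowest giant vortex is a strict local minimizer of (1), up to a constant phase, if $y>e^{-1/2}$. It is not a local minimizer if $y<e^{-1/2}$.*

*Proof.* Take this vortex as the reference state, so that $\delta\to-\ln y$.

If $y>e^{-1/2}$, then $\limsup\delta_0<\frac12$. For small $\tau$ and $|\rho-1|\le\tau$, it follows that

$$
(1-\tau)P(\rho)-\delta_0(\rho-1)^2\ge c(\rho-1)^2 .
$$

By (12) and the one-dimensional Sobolev inequality, every $\Psi$ close enough to the vortex in the energy norm has $|\rho-1|\le\tau$, and its $\phi$ has winding number zero. For such $\Psi$, (16) gives (24) and hence (25). So $\Delta>0$ unless $\Psi$ is the vortex up to a phase.

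If $y<e^{-1/2}$, take $w=(1+t\cos\theta)^{1/2}$, which preserves $N$. Equations (10) and (11) give

$$
\Delta=t^2L\Big[\frac g8(1-2\delta)+O(R^{-2})+O(t)\Big].
$$

This is negative for large $\Omega$ and small $t\ne0$. ∎

### 3.2. Breakdown at High Density

When the interaction energy exceeds the Landau-level spacing, it becomes favorable to move particles to an orbital beside the ring. Instability arguments for large winding numbers go back to Seiringer [20]. The following one shows that the upper limit in Theorem 1(b) has the correct order.

**Theorem 3.** *There is $C_0$ such that, for large $\Omega$ and $C_0\,\Omega^{3/2}/\ln\Omega\le N\le\Omega^2$, no ground state is a giant vortex.*

*Proof.* Otherwise there is a sequence of ground states $ue^{im\theta}$ with $M=N\le\Omega^2$ and $\Lambda/\Omega\to\infty$.

The Gaussian trial state gives $\mathcal E/N\le C\Lambda=o(\Omega^2)$. If $\mathcal E/N$ were $O(\nu)$, half of the particles would lie in a bounded range of $x$. Jensen's inequality for $f_+$ would then give $\mathcal E/N\ge c\Lambda$, a contradiction. By (2), $\nu\ll\mu\ll\Omega^2$.

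At the maximum of $u$, Eq. (5) gives $f'(u^2)\le\mu$. Hence $u^2(1+|\ln u^2|)\le C\mu$ everywhere.

Consider the side of the circle $r=R$ opposite to $r_m$, or the outer side if $m\le0$. Put $t=\Omega|r-R|/\sqrt\mu$. For $1\le t\le1.3$,

$$
W=\big(\tfrac12+o(1)\big)t^2\mu,\qquad B^2\ge(1-o(1))\,t^2\mu ,
$$

so $u''+u'/r\ge\mu u/3$ there. The maximum principle gives $u\le Ce^{-c\mu/\Omega}\max u$ for $1.1\le t\le1.2$. On this annulus, therefore, $u^2(1+|\ln u^2|)=o(\mu)$.

Let $v=\chi(r)e^{im'\theta}$, where $\chi$ is a bump of width $\varepsilon$ centered at $t=1.15$. Choose $m'$ so that $r_{m'}$ is nearest to that center. Then $m'\ne m$, so $v$ is orthogonal to the ground state.

Per unit norm, the kinetic energy of $v$ is $O(\nu)$, its potential energy is at most $0.7\mu$, and the Hessian of the interaction contributes $o(\mu)$. The second variation of $\mathcal E-\mu\int|\Psi|^2$ along $v$ is thus negative, which contradicts minimality. ∎

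## 4. Conclusion

We have determined the rapid-rotation ground states of an anharmonically trapped QD, for particle numbers up to the order $\Omega^{3/2}/\ln\Omega$, without restricting the order parameter. The liquid first forms a single arc of peak density $e^{-1/4}$, which lengthens in proportion to $N$. At the particle number (4), the remaining gap closes discontinuously and the ground state becomes an exact giant vortex. That phase ends when $N$ is of order $\Omega^{3/2}/\ln\Omega$. Below the transition, the vortex is still a local energy minimum down to $N\simeq e^{-1/2}N_c$, which suggests hysteresis when the rotation speed is swept.

The theorems concern the single-order-parameter functional (1), and they are asymptotic in $\Omega$. We have not estimated how large $\Omega$ must be, so they do not decide the diagram at the speeds $\Omega\le2$ considered in Ref. [5]. The sharp constant at the upper end of the giant-vortex phase, and the real-time decay of a metastable ring, remain open.

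## References

1. D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).
2. C. R. Cabrera et al., Science **359**, 301 (2018); G. Semeghini et al., Phys. Rev. Lett. **120**, 235301 (2018).
3. D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).
4. K. Kasamatsu, M. Tsubota and M. Ueda, Phys. Rev. A **66**, 053606 (2002); U. R. Fischer and G. Baym, Phys. Rev. Lett. **90**, 140402 (2003).
5. S.-C. Cheng, Y.-W. Wang and W.-H. Kuan, *Dynamics of rapidly rotating Bose-Einstein quantum droplets*, arXiv:2302.07481.
6. S. Nikolaou, G. M. Kavoulakis and M. Ögren, *Rotating quantum droplets confined in an anharmonic potential*, arXiv:2312.03615.
7. S. Nikolaou, G. M. Kavoulakis and M. Ögren, *Heterosymmetric states of rotating quantum droplets under confinement*, arXiv:2603.21395.
8. M. Ögren and G. M. Kavoulakis, *Yrast states of quantum droplets confined in a ring potential*, arXiv:2411.03836.
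9. L. Dong, M. Fan and B. A. Malomed, *Stable higher-order vortex quantum droplets in an annular potential*, arXiv:2401.07011.
10. R. Carles, V. D. Dinh and H. Hajaiej, *On stability of rotational 2D binary Bose-Einstein condensates*, arXiv:2010.06862.
11. N. Rougerie, J. Math. Pures Appl. **95**, 296 (2011).
12. M. Correggi, F. Pinsker, N. Rougerie and J. Yngvason, *Critical rotational speeds for superfluids in homogeneous traps*, arXiv:1108.5429.
13. M. Correggi and D. Dimonte, *On the third critical speed for rotating Bose-Einstein condensates*, arXiv:1508.07235.
14. M. Correggi, Y. Guo and Y. Luo, *From giant vortex states to bright solitons in rapidly rotating Bose-Einstein condensates with attractive interactions*, arXiv:2611.27928.
15. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
16. M. Correggi, N. Rougerie and J. Yngvason, *The transition to a giant vortex phase in a fast rotating Bose-Einstein condensate*, arXiv:1005.0686.
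17. A. Aftalion, R. L. Jerrard and J. Royo-Letelier, J. Funct. Anal. **260**, 2387 (2011).
18. L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).
19. M. Biskup, L. Chayes and R. Kotecký, Europhys. Lett. **60**, 21 (2002); E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz and R. Marra, J. Geom. Anal. **16**, 233 (2006).
20. R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).
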